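\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\gen}{{\mathcal L}}
\newcommand{\hh}{{\mathcal H}}
\newcommand{\kk}{{\mathcal K}}
\newcommand{\f}{{\mathcal F}}
\newcommand{\pp}{{\rm P}}
\newcommand{\fu}{\varphi^+_{\rho}}
\newcommand{\fd}{\varphi^-_{\rho}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Solvable driftless diffusions]{An Elementary Proof of the
Classification of Solvable Driftless Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Albanese--Kuznetsov classification of
driftless diffusions that are solvable in Gaussian or confluent
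hypergeometric functions. The change of variables is read off from the
eigenvalue zero, where the solutions are $1$ and $y$. The volatility is
then found from any second eigenvalue by completing a square. Canonical
forms, Bose invariants, Liouville transformations and the Schwarzian
equation are not needed, and one computation covers both families. We
also prove the accompanying description of all stochastic
transformations, using optional stopping in place of the integral
representation of excessive functions.
\end{abstract}

\maketitle

\section{Introduction}

The diffusions studied here can be described informally as follows.

\begin{definition}
A diffusion is {\it solvable} if, in one fixed coordinate, each of its
eigenfunction equations becomes hypergeometric after the unknown is
multiplied by a suitable function.
\end{definition}

Albanese and Kuznetsov determined all solvable driftless diffusions in
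their first classification theorem \cite[Theorem 5.10]{AK}. Under the
heading ``Main Theorem'' they also determined all ways of removing the
drift of a diffusion by an $h$-transform and a change of variables
\cite[Theorem 3.3]{AK}. We prove both theorems, in both directions. The
two proofs are independent of each other. Related constructions can be
found in \cite{ACCL}, \cite{AL}, \cite{CM} and \cite{HL}.

In section \ref{s2} we list the textbook facts that we use.

In section \ref{s3} we treat stochastic transformations. The proof in
\cite{AK} represents an excessive function as an integral of Green
functions and computes the killing measure of the transformed process.
Ours uses the fact that a bounded martingale with limit zero vanishes.

In section \ref{s4} we prove the classification. It is the counterpart
for diffusions of Natanzon's classification of potentials \cite{Na},
which builds on Bose \cite{Bo}. The shortest treatments we know are
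\cite[\S\S2--3]{Mi}, \cite[\S2]{DW} and \cite[\S2]{IK}. Like \cite{AK},
they pass to a canonical form, derive its transformation law, which
involves the Schwarzian derivative, and compare the result with the
invariants of the Gauss and Kummer equations. To reach a driftless
process one must then solve a nonlinear third order equation by
Schwarz's theorem. We avoid these steps by comparing two eigenfunction
equations with each other, in the same coordinate.

The one computation that remains, lemma \ref{square}, is the reduction
of Nikiforov and Uvarov \cite[\S1]{NU}, stated as an equivalence and
proved here. The idea of exploiting the linear dependence on the
eigenvalue belongs to Bose and Natanzon. Our contribution is the
observation that these two ideas, together with the trivial equation
$f''=0$, give the whole theorem.

Appendix \ref{app} translates our notation into the usual special
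functions.

\section{Background on diffusions and linear equations}\label{s2}

\subsection{Linear equations}
Write $\partial=d/dx$. Let $a_2\partial^2+a_1\partial+a_0$ have smooth,
possibly complex, coefficients on an open interval where $a_2\ne0$. Its
kernel is two-dimensional, and by Abel's formula every basis $F,G$
satisfies $G'F-GF'=CW$, where $W=\exp(-\int a_1/a_2)$ and $C\ne0$. So
$F$ and $G$ have no common zero, and
\begin{equation}\label{ratio}
(G/F)'=CW/F^2 .
\end{equation}
Moreover, {\it such an operator is determined by its kernel and its
leading coefficient}. Indeed, the difference of two candidates is an
operator $q_1\partial+q_0$ that annihilates $F$ and $G$, and
$G'F-GF'\ne0$ forces $q_0=q_1=0$.

The proof of the classification theorem needs no other background.

\subsection{Diffusions}
Our references are \cite{IM}, \cite[Chapter II]{BS} and
\cite[Chapter 11]{CW}. Let $X$ be a regular diffusion on an interval $D$
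with interior $I$. On $I$ it has no killing, and its generator is
\[
\gen_X=\tfrac12\sigma^2(x)\partial^2+b(x)\partial ,
\]
with smooth coefficients and $\sigma>0$. The boundary behavior is
arbitrary. An endpoint belongs to $D$ only if it can be both reached and
left. One that cannot be left is identified with the cemetery, where all
functions vanish. We write $\zeta$ for the lifetime and $T_z$ for the
hitting time of $z$. Exit times from compact subintervals of $I$ are
almost surely finite.

For $\rho\ge0$ the {\it fundamental solutions} are defined, up to
constant factors, by
\begin{equation}\label{hit}
E_x e^{-\rho T_z}=
\begin{cases}
\fu(x)/\fu(z), & x\le z,\\
\fd(x)/\fd(z), & x\ge z,
\end{cases}
\end{equation}
where $e^{-\rho T_z}=0$ if $T_z=\infty$. They are positive and
continuous on $D$ and solve $\gen_X\varphi=\rho\varphi$ on $I$. The
ratio $\fu/\fd$ is strictly increasing, except when $\rho=0$ and $X$ is
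recurrent. In that case both functions are constant, so there is no
fundamental pair. We set this case aside until remark \ref{recurrent}.

Let $h$ be positive and continuous on $D$. The measures
\[
d\pp^h_x=Z_t\,d\pp_x\quad\text{on }\f_t,\qquad
Z_t=e^{-\rho t}h(X_t)/h(x),
\]
all have mass at most one exactly when
\begin{equation}\label{excessive}
e^{-\rho t}E_xh(X_t)\le h(x)\qquad(x\in D,\ t\ge0).
\end{equation}
Then $Z$ is a supermartingale, and the measures define the law $\pp_x^h$
of a possibly killed process, {\it Doob's $h$-transform}. For a bounded
stopping time $T$ and $\Gamma\in\f_T$,
\begin{equation}\label{bayes}
\pp^h_x(\Gamma,\ T<\zeta)=E_x[Z_T;\Gamma].
\end{equation}

\section{Stochastic transformations}\label{s3}

Which changes of measure and of variable remove the drift of $X$? The
following is \cite[Definition 3.1]{AK}, with two conventions of that
paper written out. The new process is not killed in the interior, and
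``driftless'' refers to its motion before it reaches the boundary.

\begin{definition}\label{deftr}
Let $\rho\ge0$, let $h$ be positive and continuous on $D$, and let $Y$
be a diffeomorphism of $I$ onto an interval. The triple $\{\rho,h,Y\}$
is a {\it stochastic transformation} if
\begin{itemize}
\item[(a)] it defines a change of measure, that is, \eqref{excessive}
holds;
\item[(b)] for all $x_1<x<x_2$ in $I$, under $\pp_x^h$ the process is
not killed before $\tau=T_{x_1}\wedge T_{x_2}$, and
$Y(X_{t\wedge\tau})$ is a martingale.
\end{itemize}
\end{definition}

\subsection{The transformation theorem}

\begin{theorem}\label{thmtr}
The triple $\{\rho,h,Y\}$ is a stochastic transformation if and only if
\begin{equation}\label{hY}
h=c_1\fu+c_2\fd,\qquad Y=\frac{c_3\fu+c_4\fd}{h},
\end{equation}
with real constants such that $c_1,c_2\ge0$ and $c_1c_4-c_2c_3\ne0$.
\end{theorem}

One lemma will be applied to both $h$ and $hY$.

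\begin{lemma}\label{mart}
A continuous function $u$ on $I$ is a linear combination of $\fu$ and
$\fd$ if and only if
\[
M^u_t=e^{-\rho(t\wedge\tau)}u(X_{t\wedge\tau})
\]
is a $\pp_x$-martingale for all $x_1<x<x_2$ in $I$.
\end{lemma}

\begin{proof}
If $\gen_Xu=\rho u$, then $M^u$ is a bounded martingale by It\^o's
formula. For the converse, fix $x_1<x_2$. Since $\fu/\fd$ is strictly
increasing, exactly one combination $v$ of $\fu,\fd$ agrees with $u$ at
$x_1$ and $x_2$. The bounded martingale $M^{u-v}$ tends to zero, so
$u(x)=v(x)$ for $x_1<x<x_2$. The combination obtained from a larger
interval therefore also agrees with $u$ at $x_1$ and $x_2$, and so
equals $v$. Hence $u=v$ on $I$.
\end{proof}

\subsection{Proof of the transformation theorem}

\begin{proof}
Assume (a). By \eqref{bayes}, there is no killing before $\tau$ exactly
when $E_xZ_{t\wedge\tau}=1$ for all $t$, that is, when the
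supermartingale $M^h$ is a martingale. In that case \eqref{bayes} gives
\[
h(x)\,E^h_x[Y(X_{t\wedge\tau});\Gamma]=E_x[M^{hY}_t;\Gamma]
\qquad(s\le t,\ \Gamma\in\f_{s\wedge\tau}).
\]
So (b) says that $M^h$ and $M^{hY}$ are always $\pp_x$-martingales,
which by lemma \ref{mart} is \eqref{hY}. By \eqref{ratio}, the function
$Y$ in \eqref{hY} is a diffeomorphism if $c_1c_4-c_2c_3\ne0$. Otherwise
it is constant.

It remains to show that $h=c_1\fu+c_2\fd$ satisfies (a) if and only if
$c_1,c_2\ge0$. If (a) holds, optional stopping of $Z$ gives
\begin{equation}\label{stop}
h(x)\ge h(z)\,E_xe^{-\rho T_z}.
\end{equation}
Take $x<z$. By \eqref{hit}, the function $h/\fu=c_1+c_2\fd/\fu$ is
nonincreasing, so $c_2\ge0$. Taking $x>z$ gives $c_1\ge0$ in the same
way.

For the converse put $f_z(x)=\fu(z)E_xe^{-\rho T_z}$. The first visit to
$z$ after time $t$ comes no earlier than $T_z$, so the Markov property
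shows that $f_z$ satisfies \eqref{excessive}. Also $f_z(x)=\fu(x)$ for
$x\le z$. Take $z=\max D$ if it exists, and otherwise let
$z\uparrow\sup D$ and use Fatou's lemma. Thus $\fu$ satisfies
\eqref{excessive}. By symmetry so does $\fd$, and hence so does every
combination with $c_1,c_2\ge0$.
\end{proof}

\begin{remark}\label{recurrent}
If $\rho=0$ and $X$ is recurrent, \eqref{stop} reads $h(x)\ge h(z)$ for
all $x,z$. So $h$ is constant, the measure is unchanged, and (b) says
that $Y$ is a scale function of $X$.
\end{remark}

\begin{remark}
The idea of viewing $Y(X_t)$ as a quotient of two local martingales
appears in \cite[Remark 3.11]{AK}. It is set aside there because $Z$
need not be a martingale. Stopping at $\tau$, a standard device, removes
this obstacle. For the question of when such densities are true
martingales, see \cite{DLR}.
\end{remark}

\section{Classification of solvable driftless diffusions}\label{s4}

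Let $Y_t$ be a driftless diffusion with generator
$\gen_Y=\frac12\sigma_Y^2(y)\,d^2/dy^2$, where $\sigma_Y$ is smooth and
positive on an open interval $D_y$. For which $\sigma_Y$ can the
equations $\gen_Yf=\lambda f$ be solved in hypergeometric functions?

Let $P_n$ denote the complex polynomials of degree at most $n$. We take
either $A(x)=x$ on $J=(0,\infty)$, or $A(x)=x(1-x)$ on $J=(0,1)$. A {\it
hypergeometric operator} is one of the form
\[
\hh=A\partial^2+p\,\partial+c,\qquad p\in P_1,\quad c\in\mathbb C .
\]
The first choice of $A$ gives the scaled confluent equation and the
second gives the Gauss equation (see appendix \ref{app}). In this
notation \cite[Definition 5.1]{AK} reads as follows.

\begin{definition}\label{defsolv}
Let $Y:J\to D_y$ be a smooth diffeomorphism. A number $\lambda$ is {\it
reducible} for $Y$ if there are a function $g$ and a hypergeometric
operator $\hh$, both allowed to depend on $\lambda$, such that
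\begin{equation}\label{red}
\{f\circ Y:\ \gen_Yf=\lambda f\}=g\cdot\ker\hh .
\end{equation}
The process is {\it solvable} if, for some $A$ and $Y$, every
$\lambda\ge0$ is reducible.
\end{definition}

The factor $g$ is automatically smooth and free of zeros, because the
solutions of neither equation have a common zero. The last assertion of
the next theorem shows that the range chosen for $\lambda$ is
immaterial.

\subsection{The classification theorem}

\begin{theorem}\label{thmcl}
The process $Y_t$ is solvable if and only if, for one of the two choices
of $A$,
\begin{equation}\label{sigma}
\sigma_Y(Y(x))=C\sqrt{A(x)}\,
\frac{W(x)}{(c_1F_1(x)+c_2F_2(x))^2}\sqrt{\frac{A(x)}{R(x)}},
\end{equation}
where the change of variables $Y:J\to D_y$ is
\begin{equation}\label{Y}
Y(x)=\frac{c_3F_1(x)+c_4F_2(x)}{c_1F_1(x)+c_2F_2(x)},
\qquad c_1c_4-c_2c_3\ne0 .
\end{equation}
Here $R\in P_2$ has no zeros in $J$, the functions $F_1,F_2$ form a
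basis of the kernel of a hypergeometric operator, and $W$ is their
Wronskian.

Moreover, if two distinct numbers are reducible for $Y$, then every
complex number is.
\end{theorem}

The proof needs one lemma, which says what can be added to a
hypergeometric operator. Functions act as multiplication operators.

\begin{lemma}\label{square}
Let $\hh$ be a hypergeometric operator and $S$ a function on $J$. The
operator $k^{-1}(\hh-S/A)k$ is hypergeometric for some smooth zero-free
$k$ if and only if $S\in P_2$.
\end{lemma}

\begin{proof}
Put $\ell=Ak'/k$. Every smooth $\ell$ arises in this way, from
$k=\exp\int\ell/A$. Put also $n=(p-A')/2\in P_1$. Since
$k^{-1}\partial k=\partial+\ell/A$,
\[
k^{-1}(\hh-S/A)k
=A\partial^2+(p+2\ell)\partial+c+\ell'+\frac{\ell^2+2n\ell-S}{A}.
\]
This is hypergeometric exactly when $\ell\in P_1$ and
\begin{equation}\label{sq}
S+n^2=(\ell+n)^2+\kappa A\quad\text{for some constant }\kappa .
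\end{equation}
These conditions imply $S\in P_2$.

Conversely, let $S\in P_2$. Write $A=xB$, with $B=1$ or $B=1-x$. In
either case $x^2,xB,B^2$ is a basis of $P_2$, so there are complex
$\alpha,\beta,\gamma$ with
\[
S+n^2=\alpha^2x^2+\gamma xB+\beta^2B^2
=(\alpha x+\beta B)^2+(\gamma-2\alpha\beta)A .
\]
Take $\ell=\alpha x+\beta B-n$.
\end{proof}

\subsection{Proof of the classification theorem}

\begin{proof}
Fix $A$ and a diffeomorphism $Y:J\to D_y$, and define the positive
function
\[
R_Y=\bigl(AY'/\sigma_Y(Y)\bigr)^2 .
\]
In the coordinate $x$ the generator has leading coefficient
$\sigma_Y(Y)^2/(2Y'^2)=A^2/(2R_Y)$. It therefore equals
$\frac{A}{2R_Y}\kk$, where $\kk$ has leading coefficient $A$. The left
side of \eqref{red} is the kernel of $\kk-2\lambda R_Y/A$. An operator
is determined by its kernel and leading coefficient, so \eqref{red} is
equivalent to
\[
g^{-1}(\kk-2\lambda R_Y/A)\,g=\hh .
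\]

{\it Two eigenvalues.} Suppose that $\mu$ is reducible, with factor $g$
and operator $\hh$. Then for every $\lambda$
\[
g^{-1}(\kk-2\lambda R_Y/A)\,g=\hh-2(\lambda-\mu)R_Y/A .
\]
Any other factor can be written as $gk$. By lemma \ref{square}, a number
$\lambda\ne\mu$ is therefore reducible if and only if $R_Y\in P_2$. This
condition does not involve $\lambda$, which proves the last assertion of
the theorem. It also shows that all $\lambda\ge0$ are reducible if and
only if $0$ is reducible and $R_Y\in P_2$.

{\it The eigenvalue zero.} The solutions of $\gen_Yf=0$ are spanned by
$1$ and $y$. So $0$ is reducible exactly when $1=gF$ and $Y=gG$ for some
$g$ and some basis $F,G$ of the kernel of a hypergeometric operator.
This says $Y=G/F$, which is \eqref{Y}.

Given \eqref{Y}, formula \eqref{ratio} shows that $Y'$ is a constant
multiple of $W/(c_1F_1+c_2F_2)^2$. Since
$\sigma_Y(Y)=|Y'|A/\sqrt{R_Y}$, formula \eqref{sigma} holds for some $C$
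and some zero-free $R\in P_2$ exactly when $R_Y\in P_2$.
\end{proof}

\begin{remark}\label{bessel}
For $A=x$ write $p=b-wx$. Kummer functions correspond to $w\ne0$. As in
\cite{DW}, we have also admitted their Bessel limit $w=0$. This is
tacitly needed in \cite[Lemma 5.11]{AK} as well, for every quadratic to
occur there.

The equivalence in theorem \ref{thmcl} remains true if only real
$w\ne0$ is admitted, both in definition \ref{defsolv} and in the
theorem. Necessity is unchanged, because $F_1,F_2$ come from the
operator that reduces $\lambda=0$. For sufficiency, compare the
coefficients of $x^2$ in \eqref{sq} with $S=2\lambda R_Y$. The operator
that reduces $\lambda$ has
\[
w_\lambda^2=w_0^2+8\lambda r_2 ,
\]
where $r_2$ is the coefficient of $x^2$ in $R_Y$. Since $R_Y>0$ on
$(0,\infty)$, we have $r_2\ge0$. So $w_\lambda$ is real and nonzero for
all $\lambda\ge0$.
\end{remark}

\begin{remark}
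The proof of theorem \ref{thmcl} works on any open interval $J$ where
$A\ne0$. Nothing is gained by letting the choice of $A$ depend on
$\lambda$, since two of any three eigenvalues would share the same $A$.
\end{remark}

\subsection{Relation to stochastic transformations}
This subsection is not needed for the two theorems above. Fix a real
$R\in P_2$ that is positive on $J$. Following \cite{AK}, call the
processes given by \eqref{sigma} and \eqref{Y} the {\it $R$-family}. For
real $a,b$ let $X^R$ be the diffusion on $J$ with generator
$\frac{A}{2R}\hh$, where $\hh=A\partial^2+2(a+bx)\partial$.

\begin{corollary}
Every stochastic transform of $X^R$ belongs to the $R$-family.
\end{corollary}

\begin{proof}
By theorem \ref{thmtr} and remark \ref{recurrent}, $Y$ is a ratio of
independent solutions of $(\hh-2\rho R/A)\varphi=0$. By lemma
\ref{square} these are $k$ times solutions of a hypergeometric equation.
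The factor $k$ cancels, which gives \eqref{Y}. The new volatility is
$|Y'|A/\sqrt R$, which by \eqref{ratio} is \eqref{sigma}.
\end{proof}

The second classification theorem \cite[Theorem 5.16]{AK} is stated as
an equality of families. The corollary is the inclusion that its proof
verifies. For real $a,b,\rho$ the reverse inclusion can fail.

\begin{example}
Let $A=x(1-x)$, $R=1$ and $x=e^s/(1+e^s)$. In the coordinate $s$ the
process $X^R$ has unit volatility and drift $m=a+bx-A'/2$. An
$h$-transform has drift $v=m+h_s/h$, and so
\[
v_s+v^2=m'A+m^2+2\rho .
\]
This is a polynomial in $x$ whose coefficient of $x^2$ is
$m'^2-m'\ge-\frac14$.

Now take the operator $A\partial^2+A'\partial-1$. Its kernel has a real
basis $F,G$ with $F={}_2F_1(e^{i\pi/3},e^{-i\pi/3};1;x)>0$. The member
of the $R$-family with $Y=G/F$ and $\sigma_Y(Y)=|Y'|A$ has, in the
coordinate $s$, unit volatility and drift $v=F_s/F$. Here
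$v_s+v^2=A$, whose coefficient of $x^2$ is $-1$.

A coordinate with unit volatility is unique up to $s\mapsto\pm s+s_0$.
Such a change preserves the leading coefficients at the double poles of
the meromorphic function $v_s+v^2$. These equal the coefficient of
$x^2$, since $x(s)$ has simple poles of residue $1$. So this member of
the $R$-family is not a transform of any $X^R$.
\end{example}

\appendix

\section{Hypergeometric operators and their kernels}\label{app}

The formulas below are standard; see \cite[Chapters 13 and 15]{AS}.

\subsection{The Gaussian case}
For $A=x(1-x)$, every hypergeometric operator can be written with
$p=\gamma-(1+\alpha+\beta)x$ and $c=-\alpha\beta$, for complex
$\alpha,\beta,\gamma$. For generic parameters its kernel has the basis
\[
{}_2F_1(\alpha,\beta;\gamma;x),\qquad
x^{1-\gamma}\,{}_2F_1(\alpha-\gamma+1,\beta-\gamma+1;2-\gamma;x).
\]
The Wronskian is proportional to
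$x^{-\gamma}(1-x)^{\gamma-\alpha-\beta-1}$.

\subsection{The confluent case}
For $A=x$ and $p=b-wx$ with $w\ne0$, write $c=-aw$. For generic
parameters the kernel has the basis
\[
M(a,b,wx),\qquad U(a,b,wx).
\]
The Wronskian is proportional to $x^{-b}e^{wx}$. As $w\to0$ with $c$
fixed, $M(-c/w,b,wx)$ tends to ${}_0F_1(;b;-cx)$. This is the Bessel
limit of remark \ref{bessel}.

In both cases there are exceptional parameters at which the displayed
pair is undefined or linearly dependent, and another basis must be
chosen. Our proofs use only the kernel, so they cover these parameters
too.

\end{document}
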